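# Short Proofs of Asymptotic Normality in High-dimensional Single-Index Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eftekhari, Banerjee and Ritov (2021) give four limit theorems for debiased estimators of a coefficient in a high-dimensional single-index model. The estimators come with or without a Hermite correction, and the design covariance is known or unknown. We derive all four theorems from one expansion, without strengthening their assumptions. The Hermite correction is analyzed by conditioning on the estimated index, and the estimated covariance is treated as a small dilation of that index. With known covariance, any consistent pilot estimator suffices. With unknown covariance, the argument corrects the published variance of the Hermite estimator.

**Keywords:** debiased lasso, single-index model, sample splitting, Hermite polynomials

## 1. Introduction and Background

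In a single-index model the mean response is an unknown function of one linear combination of the covariates. For Gaussian covariates, Brillinger (1982) observed that least squares recovers the direction of this combination whatever the link. Li and Duan (1989) extended this to elliptical designs, and Plan and Vershynin (2016) studied the lasso under Gaussian design in high dimensions.

Inference on a single coefficient requires removing the bias of the lasso, as Zhang and Zhang (2014), van de Geer et al. (2014) and Javanmard and Montanari (2014) did for linear models. Bühlmann and van de Geer (2015) allowed the linear model to be misspecified, assuming bounded covariates. Eftekhari, Banerjee and Ritov (2021), henceforth EBR, treated single-index models with symmetric designs and proposed reducing the variance by fitting a Hermite series to the link. More recently, Klyne and Shah (2023) gave high-level conditions for a doubly robust estimator of average partial effects, and Sawaya et al. (2024) studied link estimation with dimension proportional to sample size. Those two papers concern different estimators, and we know of no second proof of EBR's Hermite theorems.

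This paper gives a short proof of the four limit theorems of EBR (their Sections 2.2, 2.3, 3 and 3.1) and of the elliptical versions of the first two. No result of EBR is used.

We observe $2n$ independent copies of $(x,y)\in\mathbf R^p\times\mathbf R$, where

$$y=g(\xi)+\varepsilon,\qquad \xi=\langle x,\tau\rangle,\qquad \mathbf E[\varepsilon\mid x]=0,\qquad \mathbf E\xi^2=1. \tag{1}$$

This includes the random-link model of EBR. All parameters, including $g$, may depend on $n$, and $p\to\infty$. Throughout, $x$ is centered and its covariance $\Sigma$ has eigenvalues in a fixed interval $[c,C]\subset(0,\infty)$. The law of $\Sigma^{-1/2}x$ is invariant under orthogonal maps, and $\|\langle x,\theta\rangle\|_{\psi_2}\lesssim|\theta|_2$ for all $\theta$. The last two conditions hold for $x\sim N(0,\Sigma)$.

**Notation.** The two halves of the sample are $\mathcal S_1$ and $\mathcal S_2$, and $\mathbf E_n$ is the average over $\mathcal S_1$. The expectation $\mathbf E$ and the $L^q$ norms $\|\cdot\|_q$ refer to a new observation $(x,y)$, *with the data held fixed*. We write $\|\cdot\|=\|\cdot\|_2$, use $|\cdot|_q$ for vector norms, and let $\mathrm e_j$ be the $j$-th coordinate vector. Constants in $\lesssim$ do not depend on $n$. Finally, $T_n\approx N(0,\nu^2)$ means that $\nu=\nu_n$ is bounded and that $T_n\to_dN(0,\nu_*^2)$ along every subsequence on which $\nu\to\nu_*$.

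Put $\mu=\mathbf E[y\xi]$, assumed nonzero, and let $\beta=\mu\tau$ and $z=y-\langle x,\beta\rangle$. The target is $\beta_1$. Reflecting $\Sigma^{-1/2}x$ in the line through $\Sigma^{1/2}\tau$ preserves $\xi$ and negates $x-\xi\Sigma\tau$. Hence $\mathbf E[x\mid\xi]=\xi\Sigma\tau$, and so

$$\mathbf E[xz]=0. \tag{2}$$

Let $\gamma$ be the population coefficient vector in the regression of $x_1$ on the other coordinates $x_{-1}$. Put $\omega=(1,-\gamma)$, $r=\langle x,\omega\rangle$ and $\sigma^2=\mathbf Er^2=1/(\Sigma^{-1})_{11}$. Then

$$\Sigma\omega=\sigma^2\mathrm e_1,\qquad c\le\sigma^2\le C,\qquad|\omega|_2\le C/c. \tag{3}$$

Two observations shorten the analysis.

- We compare the fitted Hermite series with the regression of the response on the *estimated* index. The error due to the index is then small in $L^2$ and bounded in $L^4$, and Hölder's inequality disposes of it.
- Estimating $\Sigma$ only dilates that index. On polynomials of degree at most $m$, dilations are generated by an operator of norm at most $2m$, so a first-order Taylor expansion suffices.

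These replace EBR's six-term error decompositions, repeated Stein identities, sharp Hermite norm asymptotics, and product formula for non-standard Gaussians.

Two of the printed conclusions need amending. First, EBR write the first three as $\sqrt n(\tilde\beta_1-\beta_1)=\nu\,\Xi_n$ with $\Xi_n\to_dN(0,1)$. This is equivalent to our conclusion when $\nu$ is bounded away from zero, which their proofs tacitly require. It cannot hold in general, since noiseless data can give $\nu=0$ and $\tilde\beta_1\ne\beta_1$. Second, one term of the variance in their fourth theorem is incorrect (Remark 7).

Section 2 treats the linear estimators and Section 3 the Hermite estimators. Standard facts are collected in Appendix A, and the proofs are in Appendices B and C.

## 2. Inference under Symmetric Design

### 2.1 Background on the Estimators

All four estimators have the form

$$\tilde\beta_1=b_1+\frac{\mathbf E_n\big[\hat r\,(y-\langle x,b\rangle-\hat q)\big]}{\mathbf E_n[\hat r\,x_1]},\qquad \hat r=\langle x,\hat\omega\rangle,\quad\hat\omega=(1,-\hat\gamma). \tag{4}$$

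Here $b$ is a pilot estimate of $\beta$. The vector $\hat\gamma$ and the function $\hat q=\hat q(x)$ are computed from $\mathcal S_2$. The linear estimators of this section have $\hat q=0$.

### 2.2 Inference when $\Sigma$ is Known

In this case we assume the following.

**(K)** $\hat\gamma=\gamma$, and $b$ is computed from $\mathcal S_2$ and satisfies $|b-\beta|_2=o_p(1)$.

**Theorem 1.** *Let $\hat q=0$. Assume (K) and $\|y\|_{2+\alpha}\lesssim1$ for some fixed $\alpha>0$. Then*

$$\sqrt n(\tilde\beta_1-\beta_1)\approx N(0,\nu^2),\qquad\nu^2=\mathbf E[r^2z^2]/\sigma^4.$$

**Discussion of the assumptions.** EBR assume that $\beta$ has $s=o(n/\log^2p)$ nonzero entries and that $|b-\beta|_2\lesssim\sqrt{s\log p/n}$ with high probability. This implies the consistency required in (K).

### 2.3 Inference when $\Sigma$ is Unknown

Let $\lambda=\sqrt{\log p/n}$. The lasso with penalty $\kappa$ minimizes half the average squared residual plus $\kappa$ times the $\ell_1$ norm. Call $\kappa$ *standard* if $A\lambda\le\kappa\lesssim\lambda$, where $A$ is the constant fixed in Appendix A. Condition **(U)** consists of the following.

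1. $s:=|\beta|_0\vee|\gamma|_0=o(\sqrt n/\log p)$ and $\|z\|_{\psi_2}\lesssim1$.
2. $b$ is the lasso on $\mathcal S_1$ with a standard penalty.
3. $\hat\gamma$ is a node-wise lasso, that is, a lasso of $x_1$ on $x_{-1}$, with any penalty. It is computed on a fixed block of at least $\lfloor n/3\rfloor$ observations of $\mathcal S_2$ and satisfies $|\hat\gamma-\gamma|_1=O_p(s\lambda)$.

**Theorem 2.** *Let $\hat q=0$ and assume (U). Then*

$$\sqrt n(\tilde\beta_1-\beta_1)\approx N(0,\nu^2),\qquad\nu^2=\mathbf E[r^2z^2]/\sigma^4.$$

**Discussion of the assumptions.** These are the conditions of EBR. They display only the lower bound on the pilot penalty, but their proof also uses the upper bound. Note that $s\lambda\to0$ and $s\lambda^2=o(n^{-1/2})$.

### 2.4 The Pilot Estimator and a Common Expansion

The first proposition is the usual lasso bound. Its proof follows Bickel et al. (2009) and van de Geer and Bühlmann (2009).

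**Proposition 3.** *Assume the first part of (U). Let $b$ be the lasso with a standard penalty on a fixed block of at least $\lfloor n/3\rfloor$ observations, and put $\Delta=b-\beta$. Then*

$$|\Delta|_2=O_p(\sqrt s\lambda),\qquad|\Delta|_1=O_p(s\lambda),\qquad|\Sigma\Delta|_\infty=O_p(\lambda).$$

*The first two bounds also hold for $\hat\gamma-\gamma$ when the node-wise penalty is standard.*

The second proposition underlies all four theorems. It applies the familiar sample-splitting argument (Schick, 1986; Chernozhukov et al., 2018; Kennedy et al., 2020), which Javanmard and Montanari (2018) also use for linear models with known covariance.

**Proposition 4.** *Assume (K) or (U). Let $w$ be a nonrandom function of $(x,y)$ with $\mathbf E[rw]=0$ and $\|w\|_{2+\alpha}\lesssim1$ for some fixed $\alpha>0$. If*

$$\|\hat r\,(z-w-\hat q)\|=o_p(1), \tag{5}$$

*then*

$$(\sigma^2+o_p(1))\sqrt n(\tilde\beta_1-\beta_1)=\sqrt n\,\mathbf E_n[rw]-\sqrt n\,\mathbf E[\hat r\hat q]+o_p(1). \tag{6}$$

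*Moreover, $\sqrt n\,\mathbf E_n[rw]\approx N(0,\mathbf E[r^2w^2])$.*

## 3. Inference with a Hermite Correction

From now on $x\sim N(0,\Sigma)$. Let $h_0,h_1,\dots$ be the orthonormal Hermite polynomials, and write $g=\sum_j\mu_jh_j$, so that $\mu_1=\mu$. Norms and inner products of functions on $\mathbf R$ are taken under $N(0,1)$. Condition **(H)** consists of the following.

1. $\|y\|_4\lesssim1$, and $|\mu_1|$ is bounded away from zero.
2. $g$ is locally absolutely continuous, with $\|g'\|\le L$ for a fixed $L$.
3. The degree $m=m_n$ satisfies $m\to\infty$ and $m=o(\log n)$.

When $\Sigma$ is known, compute $\hat\beta$ on the first $\lfloor n/2\rfloor$ observations of $\mathcal S_2$. Set $b=\hat\beta$ and $\hat\tau=\hat\beta/|\Sigma^{1/2}\hat\beta|_2$. Let $\hat\mu_j$ be the average of $y\,h_j(\langle x,\hat\tau\rangle)$ over the rest of $\mathcal S_2$, and put

$$\hat q=\sum_{0\le j\le m,\ j\ne1}\hat\mu_j\,h_j(\langle x,\hat\tau\rangle). \tag{7}$$

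Then (4) is Algorithm 1 of EBR, whose degree-one term is $\langle x,\hat\beta\rangle$. The event $\hat\beta=0$ has vanishing probability under our assumptions and is ignored.

**Theorem 5.** *Under (K) and (H), this estimator satisfies*

$$\sqrt n(\tilde\beta_1-\beta_1)\approx N(0,\nu^2),\qquad\nu^2=\mathbf E[r^2\varepsilon^2]/\sigma^4.$$

### 3.1 Inference when $\Sigma$ is Unknown

Put $k=\lfloor n/3\rfloor$ and split $\mathcal S_2$ into blocks of sizes $k$, $k$ and $n-2k$. On the first, compute the lasso $\hat\beta$ with a standard penalty. On the second, compute $\hat\gamma$ and the average $\hat\Sigma$ of $xx^T$. Set $\hat\tau=\hat\beta/|\hat\Sigma^{1/2}\hat\beta|_2$, compute the $\hat\mu_j$ on the third block, and define $\hat q$ by (7). With $b$ the lasso on $\mathcal S_1$, formula (4) is Algorithm 2 of EBR.

**Theorem 6.** *Under (U) and (H), this estimator satisfies*

$$\sqrt n(\tilde\beta_1-\beta_1)\approx N(0,\nu^2),\qquad\nu^2=\mathbf E[r^2\varepsilon^2]/\sigma^4+9\mu_3^2\tau_1^2.$$

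**Discussion of the assumptions.** EBR take $m=\lfloor\log^{2/3}n\rfloor$ for Theorem 5 and $m=\lfloor\log^{1/4}n\rfloor$ for Theorem 6, and (H) covers both. They assume that $g$ is differentiable with $\|g'\|\le L$, which implies local absolute continuity. In Theorem 6 the bound on $\|y\|_4$ is automatic, because $y=z+\mu_1\xi$ and $|\mu_1|\le L$.

**Remark 7.** EBR have $\mu_3^2\tau_1^2/\sigma^4$ in place of $9\mu_3^2\tau_1^2$. A change of units shows that this cannot be right: doubling $x$, with the penalties rescaled, divides $\nu^2$ by $4$ but divides their term by $64$. Their calculation drops a factor $\sigma^2$, and it assigns $\sqrt n(|\Sigma^{1/2}\hat\tau|_2^2-1)$ the limiting variance $2/3$ instead of $6$. With these two repairs it agrees with Theorem 6.

## 4. Conclusions

All four theorems reduce to checking the $L^2$ condition (5) and computing the single mean $\mathbf E[\hat r\hat q]$. That mean is exactly zero for three of the estimators. For the fourth it is, to first order, a multiple of the error in the scale of the index, which explains why only the third Hermite coefficient enters the variance.

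## Appendix A. Tail Bounds and Hermite Polynomials

**Sample splitting.** Let $W$ be a function of $(x,y)$ and $\mathcal S_2$. Given $\mathcal S_2$, the variable $\sqrt n(\mathbf E_nW-\mathbf EW)$ is centered and has variance at most $\|W\|^2$. By Chebyshev's inequality,

$$\|W\|=o_p(1)\quad\Longrightarrow\quad\sqrt n(\mathbf E_nW-\mathbf EW)=o_p(1), \tag{8}$$

and the same holds with $O_p$ on both sides.

**Bernstein's inequality.** Let $W$ be a product of two variables with bounded $\psi_2$ norms. An average of $N$ independent copies of $W$ deviates from $\mathbf EW$ by more than $u$ with probability at most $2\exp(-c_0N\min(u^2,u))$, where $c_0>0$ depends only on those bounds (Vershynin, 2018, Chapter 2).

Assume the first part of (U), and apply this to $x_ix_j$, $x_jr$ and $x_jz$. Fix a block of at least $\lfloor n/3\rfloor$ observations, and let $M$ and $Z$ be the block averages of $xx^T$ and $xz$. By (2) and a union bound, there is a constant $A$ such that, with probability tending to one,

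$$\max_{i,j}|M_{ij}-\Sigma_{ij}|\ \vee\ |(M-\Sigma)\omega|_\infty\ \vee\ |Z|_\infty\le A\lambda/2. \tag{9}$$

**Hermite polynomials.** Let $\mathcal P_m$ be the polynomials of degree at most $m$, and $\Pi_m$ the orthogonal projection onto them. We use the following textbook facts (Bogachev, 1998, Chapter 1; O'Donnell, 2014, Chapter 11). First,

$$h_j'=\sqrt j\,h_{j-1},\qquad u\,h_j(u)=\sqrt{j+1}\,h_{j+1}(u)+\sqrt j\,h_{j-1}(u). \tag{10}$$

Second, if $\xi,\zeta$ are jointly Gaussian and standard, with correlation $\rho$, then

$$\mathbf E[h_j(\xi)\mid\zeta]=\rho^jh_j(\zeta). \tag{11}$$

Third, $f=\sum_jf_jh_j\in L^2$ has a locally absolutely continuous version with $f'\in L^2$ if and only if $\sum_jjf_j^2<\infty$. In that case

$$\|f'\|^2=\sum_jjf_j^2,\qquad\text{and hence}\qquad\|f-\Pi_mf\|\le\|f'\|/\sqrt m. \tag{12}$$

Finally, $\sqrt{j!}\,h_j(u)=\mathbf E(u+\mathrm i\eta)^j$ for $\eta\sim N(0,1)$. Jensen's inequality therefore gives $\|h_j\|_4^4\le\mathbf E(\chi_2^2)^{2j}/j!^2=4^j\binom{2j}j\le16^j$. Thus

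$$\|h_j\|_4\le2^j,\qquad\|P\|_4\le2^{m+1}\|P\|\quad\text{for }P\in\mathcal P_m. \tag{13}$$

## Appendix B. Proofs

### B.1 Proof of Proposition 3

Work on the event (9), and let $S$ be the support of $\beta$. The optimality condition of the lasso is

$$M\Delta=Z-\kappa\theta,\qquad\theta\in\partial|b|_1. \tag{14}$$

Since $|Z|_\infty\le\kappa/2$ and $\langle\theta,\Delta\rangle\ge|\Delta_{S^c}|_1-|\Delta_S|_1$,

$$0\le\Delta^TM\Delta\le\tfrac\kappa2\big(3|\Delta_S|_1-|\Delta_{S^c}|_1\big).$$

So $|\Delta|_1\le4\sqrt s\,|\Delta|_2$, and by (9),

$$(c-8As\lambda)|\Delta|_2^2\le\Delta^TM\Delta\le\tfrac32\kappa\sqrt s\,|\Delta|_2.$$

As $s\lambda\to0$, the first two bounds follow. The third follows from $|M\Delta|_\infty\le3\kappa/2$ and $|(M-\Sigma)\Delta|_\infty\le A\lambda|\Delta|_1$. For the node-wise lasso, repeat the argument with $((M-\Sigma)\omega)_{-1}$ in place of $Z$. ∎

### B.2 Proof of Proposition 4 and Theorems 1 and 2

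Write $\Delta=b-\beta$, $\Delta^\circ=\Delta-\Delta_1\mathrm e_1$ and $\delta=\hat\omega-\omega$. Under either (K) or (U) we have $|\delta|_1=o_p(1)$. Hence $\|\hat r-r\|_q=o_p(1)$ and $\|\hat r\|_q=O_p(1)$ for each fixed $q$. Substituting $y=\langle x,\beta\rangle+z$ in (4) gives

$$\mathbf E_n[\hat rx_1]\,(\tilde\beta_1-\beta_1)=\mathbf E_n[\hat r(z-\hat q)]-R,\qquad R=\mathbf E_n[\hat r\langle x,\Delta^\circ\rangle].$$

By (8) and (3), $\mathbf E_n[\hat rx_1]=\sigma^2+o_p(1)$. Next consider

$$W=\hat r(z-\hat q)-rw=\hat r(z-w-\hat q)+(\hat r-r)w.$$

By (2) its mean is $-\mathbf E[\hat r\hat q]$. By (5) and Hölder's inequality its norm is $o_p(1)$. So (8) yields (6), provided that $R=o_p(n^{-1/2})$.

Under (K), the variable $r\langle x,\Delta^\circ\rangle$ has mean zero by (3) and norm $\lesssim|\Delta|_2=o_p(1)$. Thus (8) gives the required bound on $R$.

Under (U), inequality (9) and $|\delta|_1=o_p(1)$ give

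$$|(M-\Sigma)\hat\omega|_\infty=O_p(\lambda). \tag{15}$$

Take $M=\mathbf E_n[xx^T]$. Since $\omega^T\Sigma\Delta^\circ=0$, Proposition 3 gives

$$R=\hat\omega^T(M-\Sigma)\Delta^\circ+\delta^T\Sigma\Delta^\circ=O_p(s\lambda^2)+\delta^T\Sigma\Delta^\circ. \tag{16}$$

If $|\delta|_2=O_p(\sqrt s\lambda)$, the last term is $O_p(s\lambda^2)$ by Cauchy–Schwarz. This rate holds for a standard node-wise penalty by Proposition 3, and EBR assume it in their version of Theorem 6. Appendix C bounds the last term by $O_p(s\lambda^2)$ for every penalty. Thus $R=o_p(n^{-1/2})$, and (6) is proved.

Finally, Hölder's inequality gives $\|rw\|_{2+\alpha/2}\lesssim1$. Along a subsequence on which $\mathbf E[r^2w^2]$ converges, apply Lyapunov's theorem if the limit is positive and Chebyshev's inequality if it is zero. This proves Proposition 4.

For Theorems 1 and 2, take $w=z$ and $\hat q=0$, so that (5) is trivial. The moment condition on $z$ is part of (U). In Theorem 1 it follows from $z=y-\mu\xi$ and $|\mu|\le\|y\|$. ∎

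### B.3 Proof of Theorem 5

We begin with a bound on the tail of a Hermite series.

**Lemma 8.** *Suppose $\|f\|_4\le B$ and $\|f'\|\le B$. Let $v=f-\Pi_mf$ and $\zeta\sim N(0,1)$. Then*

$$\|v\|^2+\|\zeta v(\zeta)\|^2\lesssim B^2m^{-1/4}.$$

*Proof.* The term $\|v\|^2$ is covered by (12). By (10), $\zeta v=v_++v_-$, where

$$v_+=\sum_{j>m}\sqrt{j+1}\,f_jh_{j+1},\qquad v_-=\sum_{j>m}\sqrt j\,f_jh_{j-1},\qquad\|v_-\|\le\|v_+\|\le\sqrt2B.$$

Now $v_+$ is orthogonal to $\mathcal P_{m+1}$, which contains $\zeta(f-v)$. Hence

$$\|\zeta v\|^2=2\langle\zeta v,v_+\rangle+\|v_-\|^2-\|v_+\|^2\le2\langle\zeta f,v_+\rangle\le2\sqrt2B\operatorname{dist}(\zeta f,\mathcal P_{m+1}).$$

Let $\phi$ be the identity function clipped at $\pm m^{1/4}$. Since $|u-\phi(u)|\le m^{-1/4}u^2$, Hölder's inequality gives $\|\zeta f-\phi f\|\lesssim Bm^{-1/4}$. Also $\|(\phi f)'\|\le2Bm^{1/4}$, so (12) gives $\operatorname{dist}(\phi f,\mathcal P_m)\le2Bm^{-1/4}$. Adding these two bounds finishes the proof. ∎

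The lemma is needed only because $g$ may vary with $n$. For a fixed link, the bound $\|\zeta v\|\le2\|v_+\|$ would suffice below.

The following setup serves for both Theorems 5 and 6. In both, $|\hat\beta-\beta|_2=o_p(1)$, by (K) or by Proposition 3. Replacing $(\tau,g)$ by $(-\tau,g(-\,\cdot))$ if necessary, we may assume $\mu_1>0$. Put

$$\zeta=\frac{\langle x,\hat\beta\rangle}{|\Sigma^{1/2}\hat\beta|_2},\qquad\rho=\mathbf E[\xi\zeta],\qquad a=\mathbf E[\hat r\zeta].$$

Given the data, $\zeta$ is standard normal and $\hat r-a\zeta$ is a centered Gaussian variable independent of $\zeta$. Therefore

$$\mathbf E[\hat rP(\zeta)]=a\langle P,h_1\rangle\qquad\text{for every polynomial }P. \tag{17}$$

Since $\|\zeta-\xi\|\le2\|\langle x,\hat\beta-\beta\rangle\|/\mu_1=o_p(1)$, we have

$$\rho=1+o_p(1),\qquad a=\mathbf E[r\xi]+o_p(1)=\sigma^2\tau_1+o_p(1). \tag{18}$$

Let $g_0=g-\mu_1h_1$, so that $z-\varepsilon=g_0(\xi)$. Define $f$ by $f(\zeta)=\mathbf E[g_0(\xi)\mid\zeta]$. By (11),

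$$f=\sum_{j\ne1}\rho^j\mu_jh_j.$$

Jensen's inequality and (12) give $\|f\|_4\le\|g_0\|_4\lesssim1$ and $\|f'\|\le L$.

**Lemma 9.** *If $F\in\mathcal P_m$ is computed from $\mathcal S_2$ and $\|F-\Pi_mf\|=O_p(2^m/\sqrt n)$, then (5) holds with $w=\varepsilon$ and $\hat q=F(\zeta)$.*

*Proof.* Write

$$g_0(\xi)-F(\zeta)=V+v(\zeta)+(\Pi_mf-F)(\zeta),\qquad V=g_0(\xi)-f(\zeta),\quad v=f-\Pi_mf.$$

We have $\|V\|_4\lesssim1$ and, by Pythagoras and (12),

$$\|V\|^2=\sum_{j\ne1}(1-\rho^{2j})\mu_j^2\le(1-\rho^2)L^2=o_p(1).$$

So $\|\hat rV\|^2\le\|\hat r^2\|_4\|V\|_4\|V\|=o_p(1)$. Next, the independence of $\hat r-a\zeta$ and $\zeta$, together with Lemma 8, gives

$$\|\hat r\,v(\zeta)\|^2=a^2\|\zeta v\|^2+\|\hat r-a\zeta\|^2\|v\|^2=O_p(m^{-1/4}).$$

Finally, by (13) and $m=o(\log n)$,

$$\|\hat r\,(\Pi_mf-F)(\zeta)\|\le\|\hat r\|_4\,2^{m+1}\|\Pi_mf-F\|=O_p(4^m/\sqrt n)=o_p(1).\qquad∎$$

Let $\bar\mu_j$ be the average of $y\,h_j(\zeta)$ over the last block of $\mathcal S_2$, and put $G=\sum_{j\le m}\bar\mu_jh_j$. Let $Q$ be the projection that deletes the coefficient of $h_1$. Given $\hat\beta$, the mean of $\bar\mu_j$ is $\rho^j\mu_j$ by (11), an identity that Dudeja and Hsu (2018) and EBR also exploit. Its variance is $\lesssim\|y\|_4^2\|h_j\|_4^2/n\lesssim4^j/n$. Summing over $j\le m$ gives

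$$\|QG-\Pi_mf\|=O_p(2^m/\sqrt n),\qquad\|G\|=O_p(1). \tag{19}$$

In Theorem 5 we have $\langle x,\hat\tau\rangle=\zeta$, so $\hat q=(QG)(\zeta)$. Lemma 9 and (19) give (5), and (17) gives $\mathbf E[\hat r\hat q]=0$. Since $\mathbf E[r\varepsilon]=0$ and $\|\varepsilon\|_4\le2\|y\|_4$, Proposition 4 applies with $w=\varepsilon$. ∎

### B.4 Proof of Theorem 6

Now $\langle x,\hat\tau\rangle=\exp(t)\,\zeta$, where $\exp(-2t)$ is the average of $\zeta^2$ over the second block. Given $\hat\beta$, this average has the law $\chi_k^2/k$. Since $n/k\to3$, the delta method gives

$$\sqrt n\,t\to_dN(0,3/2). \tag{20}$$

Define $D$ on $\mathcal P_m$ by $(DP)(u)=uP'(u)$. By (10),

$$Dh_j=j\,h_j+\sqrt{j(j-1)}\,h_{j-2}, \tag{21}$$

so $\|D\|_{\rm op}\le2m$. The operator $U=\exp(tD)$ is the dilation $(UP)(u)=P(\exp(t)u)$, as one checks on monomials. Its power series gives

$$\|U-I\|_{\rm op}=O_p(m/\sqrt n),\qquad\|U-I-tD\|_{\rm op}=O_p(m^2/n). \tag{22}$$

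By linearity, the average of $yP(\zeta)$ over the last block is $\langle G,P\rangle$ for every $P\in\mathcal P_m$. In particular $\hat\mu_j=\langle G,Uh_j\rangle$. Therefore

$$\hat q=(UH)(\zeta),\qquad H=\sum_{j\le m,\ j\ne1}\hat\mu_jh_j=QU^*G.$$

By (19) and (22), both $H$ and $UH$ lie within $O_p(2^m/\sqrt n)$ of $\Pi_mf$. So Lemma 9 gives (5). It also follows that $\hat\mu_3=\rho^3\mu_3+o_p(1)=\mu_3+o_p(1)$.

It remains to compute the mean. Since $H$ has no $h_1$ term, (21) shows that $\langle DH,h_1\rangle=\sqrt6\,\hat\mu_3$. Hence, by (17), (22) and (18),

$$\mathbf E[\hat r\hat q]=a\langle UH,h_1\rangle=\sqrt6\,a\hat\mu_3t+O_p(m^2/n)=\sqrt6\,\sigma^2\tau_1\mu_3\,t+o_p(n^{-1/2}).$$

Proposition 4 now gives

$$\sqrt n(\tilde\beta_1-\beta_1)=\sigma^{-2}\sqrt n\,\mathbf E_n[r\varepsilon]-\sqrt6\,\mu_3\tau_1\sqrt n\,t+o_p(1).$$

The first term is a function of $\mathcal S_1$ and the second of $\mathcal S_2$, so they are independent. By Proposition 4 and (20), they are asymptotically normal with the bounded variances $\mathbf E[r^2\varepsilon^2]/\sigma^4$ and $9\mu_3^2\tau_1^2$. Passing to subsequences on which both variances converge completes the proof. ∎

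## Appendix C. An Arbitrary Node-wise Penalty

We show that the last term of (16) is $O_p(s\lambda^2)$ under (U), whatever the node-wise penalty $\kappa'\ge0$. By (3), $\sigma^2\Delta_1=\omega^T\Sigma\Delta$. Hence

$$|\delta^T\Sigma\Delta^\circ|=|\delta^T\Sigma\Delta-\Delta_1(\Sigma\delta)_1|\lesssim|\Sigma\Delta|_\infty\big(|\delta|_1+|\omega|_1|\delta|_2\big).$$

We have $|\Sigma\Delta|_\infty=O_p(\lambda)$ and $|\omega|_1\le|\hat\gamma|_1+O_p(1)$. So it suffices to prove that $T:=|\hat\gamma|_1|\delta|_2$ is $O_p(s\lambda)$.

On the node-wise block, optimality gives $(M\hat\omega)_{-1}=\kappa'\theta$ with $\theta\in\partial|\hat\gamma|_1$. By (3) and (15),

$$|(\Sigma\delta)_{-1}-\kappa'\theta|_\infty=O_p(\lambda).$$

Pair this vector with $\delta_{-1}$ and with $\hat\gamma$, using $\delta_1=0$ and $|\hat\gamma|_2=O_p(1)$:

$$c|\delta|_2^2\le(\kappa'+O_p(\lambda))|\delta|_1,\qquad\kappa'|\hat\gamma|_1\le O_p(1)|\delta|_2+O_p(\lambda)|\hat\gamma|_1.$$

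Multiply the first inequality by $|\hat\gamma|_1^2$ and substitute the second. Since $|\hat\gamma|_1\le\sqrt s|\gamma|_2+|\delta|_1=O_p(\sqrt s)$, we obtain $T^2\le O_p(s\lambda)(T+s\lambda)$. Thus $T=O_p(s\lambda)$. ∎

**Remark 10.** This argument uses that $\hat\gamma$ is a node-wise lasso, as it is in EBR's definition of the estimator. An arbitrary vector satisfying the $\ell_1$ bound would not do. Take $p=n$ and $s=\lceil n^{2/5}\rceil$, let $r,x_2,\dots,x_p,\varepsilon$ be independent standard normal variables, and set

$$x_1=r+x_2+s^{-1/2}(x_3+\dots+x_s),\qquad y=s^{-1/2}(x_1+\dots+x_s)+\varepsilon.$$

Since $|\Delta|_2=o_p(s^{-1/2})$, with probability tending to one we have $b_j>0$ for all $j\le s$. Then (14) gives $-(\Sigma\Delta)_j\asymp\lambda$ for these $j$, so $\Delta_1=\omega^T\Sigma\Delta\asymp\sqrt s\lambda$. For $\delta=s\lambda\,\mathrm e_2$, the last term of (16) has size $s^{3/2}\lambda^2\gg n^{-1/2}$.
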